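\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LR}{\mathcal{L}}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\GR}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\up}{\upsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}
\title[Essential spectral radius of transfer operators]{The essential spectral radius of transfer operators for topological Markov shifts with holes}
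\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the essential spectral radius of every transfer operator that is bounded on the Lipschitz functions of a countable topological Markov shift without isolated points. It equals $\max\{\theta\lam,\rho\}$, where $\lam$ is the total growth rate of the weight and $\rho$ is its growth rate at infinity. The weight may vanish or be complex, and neither summability nor irreducibility is required. For weak Lipschitz potentials with Markov holes, we show that the least essential spectral radius on weighted Lipschitz spaces exists and equals $\max\{\theta e^{P_G},e^{P_\infty}\}$, where $P_G$ is the Gurevich pressure and $P_\infty$ is the pressure at infinity. The lower bound $e^{P_\infty}$ holds on every function space on which the states act as uniformly bounded multipliers. We apply the results to escape rates.
\end{abstract}
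\maketitle

\section{Introduction and outline of main results}\label{sec:intro}
Fix a countable set $S$, a zero-one matrix $A$ indexed by $S$, and $\theta\in(0,1)$. We work on the topological Markov shift $X=X_A$ of all sequences $\om=\om_0\om_1\cdots$ with $A(\om_i\om_{i+1})=1$ for $i\geq0$. It carries the left shift $\si$ and the metric $d(\om,\up)=\theta^{\min\{n:\om_n\neq\up_n\}}$. The cylinder of a word $w$ is written $[w]$, and states with empty cylinder are discarded. For $k\geq1$, let $[f]_k$ be the supremum of $|f(\om)-f(\up)|/d(\om,\up)$ over distinct points of a common cylinder of length $k$. Let $F_b$ be the Banach space of functions $f:X\to\C$ with
\[
\|f\|:=\|f\|_\infty+[f]_1<\infty .
\]
A function on $S$ is identified with a function of $\om_0$. In particular $\chi_T$ is the indicator of $\bigcup_{a\in T}[a]$ for $T\subset S$, and $\chi_a=\chi_{\{a\}}$. The letter $Q$ always denotes a finite subset of $S$, and $Q^c=S\setminus Q$.

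The transfer operator of a weight $\psi:X\to\C$ is
\begin{equation}\label{eq:L}
\LR f(\om)=\LR_\psi f(\om)=\sum_{a\in S:\,A(a\om_0)=1}\psi(a\om)f(a\om).
\end{equation}
The zero set of $\psi$ plays the role of the hole. We use the following conditions.
\begin{enumerate}
\item[(H.1)] $X$ has no isolated point.
\item[(H.2)] $\sup_\om\sum_a|\psi(a\om)|<\infty$, and there is $c_1$ such that $\sum_a|\psi(a\om)-\psi(a\up)|\leq c_1d(\om,\up)$ whenever $\om_0=\up_0$.
\item[(H.3)] $\psi$ equals $e^{\ph}$ on $\Si=\bigcup_{M(ij)=1}[ij]$ and vanishes elsewhere, where $M\leq A$ is a zero-one matrix and $\ph:X\to\R$ satisfies $[\ph]_2<\infty$.
\end{enumerate}
Condition (H.1) holds if $A$ is irreducible and $X$ is not a single periodic orbit. Condition (H.2) says exactly that $\LR$ is bounded on $F_b$ (Proposition \ref{prop:LY}). Under (H.2) we put
\begin{gather*}
\Lam_n=\|\LR_{|\psi|}^n1\|_\infty,\qquad
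\beta_n(Q)=\sup_{\|f\|\leq1}\|\LR^n(\chi_{Q^c}f)\|_\infty,\qquad \beta_n=\inf_Q\beta_n(Q),\\
\lam=\lim_{n\to\infty}\Lam_n^{1/n},\qquad \rho=\limsup_{n\to\infty}\beta_n^{1/n}.
\end{gather*}
Clearly $\rho\leq\lam$. If $\psi\geq0$, then $\beta_n(Q)=\|\LR^n\chi_{Q^c}\|_\infty$, so $\rho$ measures the weight of the orbits that start far out in the state space.

Our starting point is a theorem of Tanaka \cite[Theorem 3.1]{T}. He takes $\psi$ as in (H.3), allowing $[\ph]_{k+1}<\infty$ for any $k$. He assumes that $A$ is irreducible, that the survivor set $X_M$ contains a periodic point, and that $\ph$ is \emph{summable}, that is, $\sum_a\exp(\sup_{[a]}\ph)<\infty$. He proves a Ruelle--Perron--Frobenius theorem and, unless $X$ is a single orbit, the estimate $\theta\lam\leq\ress(\LR)<\lam$ for the essential spectral radius. He obtains $\ress(\LR)=\theta\lam$ when $A$ is finitely irreducible. We remove these hypotheses and replace the estimate by a formula. Our results are as follows.
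\begin{enumerate}
\item[(I)] Under (H.1) and (H.2), $\ress(\LR)=\max\{\theta\lam,\rho\}$ (Theorem \ref{th:formula}).
\item[(II)] If $\psi\geq0$, the Ruelle--Perron--Frobenius theorem holds throughout the quasi-compact range $\rho<\lam$. In this range, if $A$ is irreducible and $X$ is not a single orbit, every point of the disc $|z|<\theta\lam$ is an eigenvalue of infinite multiplicity (Theorem \ref{th:RPF}).
\item[(III)] Under (H.1) and (H.3), the essential spectral radius on the weighted spaces $VF_b$, $V:S\to(0,\infty)$, has a minimum as soon as $\LR$ is bounded on one of them. The minimum is $\max\{\theta e^{P_G},e^{P_\infty}\}$, where $P_G$ is the Gurevich pressure and $P_\infty$ is the pressure at infinity (Theorem \ref{th:optimal}).
\item[(IV)] Under (H.3), $\ress(\LR)\geq e^{P_\infty}$ on every Banach function space in a broad class, with no Lipschitz or lattice structure assumed (Theorem \ref{th:universal}).
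\end{enumerate}
Summable potentials have $\rho=0$, so (I) closes the gap in Tanaka's estimate (Corollary \ref{cor:summable}). That special case can also be approached through his extension of potentials to the full shift \cite[Appendix A]{T}. The new phenomena appear beyond the summable class.

For finite alphabets, exact formulas for $\ress$ go back to Collet and Isola \cite{CI}; see also \cite{Baladi,GL}. For countable alphabets, quasi-compactness was proved under big image hypotheses in \cite{AD,MU}, and for systems with holes in \cite{DIMMY}. Maume-Deschamps \cite{MD} gave a necessary and sufficient condition for quasi-compactness on locally Lipschitz functions for a class of closed Markov maps, and studied the contribution of the complement of finitely many cylinders. Our criterion $\rho<\lam$ should be regarded as an extension of hers. For Markov kernels on weighted supremum spaces, where the term $\theta\lam$ does not occur, formulas for $\ress$ and their relation to drift conditions are due to Wu \cite{Wu}, Hennion \cite{Hen}, and Herv\'e and Ledoux \cite{HL}. The number $\rho$ is modeled on the tail quantities of that theory.

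Cyr and Sarig \cite{CS} showed that, on a mixing shift, strong positive recurrence is equivalent to a spectral gap on some suitable Banach space. The pressure at infinity, and the description of strong positive recurrence by $P_\infty<P_G$, are studied in \cite{RS,V}, after work on entropy at infinity such as \cite{Buzzi,ITV}. Results (III) and (IV) make the theorem of Cyr and Sarig quantitative and sharp, and they allow holes and reducible matrices. To our knowledge, the identification of $e^{P_\infty}$ as an optimal essential spectral radius is new. Lower bounds valid on whole classes of spaces were found for discontinuous interval maps in \cite{BCJ}, by a different mechanism.

The proofs use neither Gibbs measures nor perturbation of the shift. For (I), we cut each orbit at its first exit from a finite set of states. For (III), we superpose countably many Lyapunov functions, each built from a Green function as in the theory of Markov chains. For (IV), we use the weak sequential continuity of polynomials on $c_0$ \cite{Pel}.

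Section \ref{sec:pre} fixes the terminology and Section \ref{sec:main} states the results. Section \ref{sec:aux} contains auxiliary propositions, and Section \ref{sec:proof} the proofs of the theorems. Escape rates and two examples are treated in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}
\subsection{Transfer operators and the essential spectral radius}
Let $T$ be a bounded operator on a complex Banach space, with spectral radius $r(T)$. The number $\ress(T)$ is the infimum of all $s>0$ such that the spectrum in $|z|\geq s$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. We call $T$ \emph{quasi-compact} if $\ress(T)<r(T)$. Nussbaum's formula \cite{N} states that
\begin{equation}\label{eq:Nussbaum}
\ress(T)=\lim_{n\to\infty}\|T^n\|_{\ess}^{1/n},\qquad \|T\|_{\ess}:=\inf\{\|T-D\|:D\text{ compact}\}.
\end{equation}

We write $\psi_n=\prod_{i<n}\psi\circ\si^i$, so that $\LR^nf(\om)=\sum_{|w|=n}\psi_n(w\om)f(w\om)$. Terms with $w\om\notin X$ are omitted. We often use the identity $\LR(f\cdot u\circ\si)=u\,\LR f$ and the inequality $\|\chi_Tf\|\leq\|f\|$. The latter shows that $\beta_n(Q)$ decreases as $Q$ grows. Inside a product of operators, a function stands for multiplication by that function. We put $\LR_Q=\chi_{Q^c}\LR$.

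Since $[f]_k\leq[f]_1\leq\max\{[f]_k,2\theta^{1-k}\|f\|_\infty\}$, the spaces $F_b^k(X)$ of \cite{T}, normed by $\|f\|_\infty+[f]_k$, all coincide with $F_b$ up to equivalent norms. If only $[\ph]_{k+1}<\infty$ is known, or if the hole is a union of cylinders of length $k+1$, then the presentation of $X$ by blocks of length $k$ satisfies (H.3) and has an equivalent metric. Our results under (H.3) apply to that presentation.

\subsection{Pressure and pressure at infinity}\label{sec:pressure}
Assume (H.3), but not necessarily (H.2). We let $\LR$ act on functions with values in $[0,\infty]$. Put $K=\exp(\theta^2[\ph]_2/(1-\theta))$. Then $\psi_n(w\om)\leq K\psi_n(w\up)$ if $|w|=n$ and $\om_0=\up_0$. Call $u\geq0$ \emph{regular} if $u(\om)\leq Ku(\up)$ whenever $\om_0=\up_0$. Every sum of functions of the form $u_n\LR u_{n-1}\cdots\LR u_0$, with $u_i:S\to[0,\infty)$, is regular.

For $a,b\in S$ and $n\geq1$, set
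\[
Z_n(a,b;Q)=\sup_{[b]}\LR\LR_Q^{n-1}\chi_a,\qquad Z_n(a)=Z_n(a,a;\emptyset).
\]
Thus $Z_n(a,b;Q)$ is the weight of the $M$-paths of length $n$ from $a$ to $b$ whose interior states avoid $Q$. Define
\begin{gather*}
\ell(Q)=\inf\Big\{s>0:\sum_{n\geq1}s^{-n}Z_n(a,b;Q)<\infty\text{ for all }a,b\in S\Big\},\\
P_G=\sup_{a\in S}\limsup_{n\to\infty}\frac1n\log Z_n(a),\qquad P_\infty=\inf_Q\log\ell(Q).
\end{gather*}
Up to the factor $K$, $Z_n(a)$ is the sum of $\psi_n$ over the fixed points of $\si^n$ in $[a]$. Hence $P_G$ is the supremum of the Gurevich pressures \cite{Sar} of the irreducible components of $M$. Regularity gives
\begin{equation}\label{eq:super}
\inf_{[a]}\LR^{nq}\chi_a\geq(Z_n(a)/K)^q\qquad(n,q\geq1),
\end{equation}
and so $Z_n(a)\leq Ke^{nP_G}$.

We call $M$ \emph{irreducible} if it is irreducible on a nonempty set $S_0\subset S$ and vanishes outside $S_0\times S_0$. In that case, appending a fixed path from $b$ to $a$ shows that $\ell(\emptyset)=e^{P_G}$, and hence $P_\infty\leq P_G$. If moreover $P_G<\infty$, then $P_\infty$ is the topological pressure at infinity of \cite{V} (Proposition \ref{prop:Velozo}).

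For $V:S\to(0,\infty)$, let $F_V=VF_b$, with norm $\|f/V\|$. The operator $\LR$ on $F_V$ is conjugate to $V^{-1}\LR V$ on $F_b$, whose potential is $\ph+\log V-\log V\circ\si$. This change preserves $[\ph]_2$ and multiplies $Z_n(a,b;Q)$ by $V(a)/V(b)$. It therefore preserves $\ell(Q)$, $P_G$ and $P_\infty$. We call $V$ \emph{admissible} if $\LR V\leq CV$ for some $C$. By Proposition \ref{prop:LY}, this means that $\LR$ is bounded on $F_V$. We then write $\lam_V$ and $\rho_V$ for the numbers $\lam$ and $\rho$ of $V^{-1}\LR V$.

\section{Main results}\label{sec:main}
The first theorem concerns arbitrary complex weights.

\begin{theorem}\label{th:formula}
Assume (H.2). Then $\rho\leq\ress(\LR)\leq\max\{\theta\lam,\rho\}$ on $F_b$. If (H.1) also holds, then
\[
\ress(\LR)=\max\{\theta\lam,\rho\}.
\]
\end{theorem}

For nonnegative weights we obtain more information on the spectrum.

\begin{theorem}\label{th:RPF}
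Assume (H.2) and $\psi\geq0$. Then $r(\LR)=\lam$, and $\LR$ is quasi-compact on $F_b$ if and only if $\rho<\lam$. In that case the following hold.
\begin{enumerate}
\item There are $h\in F_b$ with $h\geq0$ and $\|h\|_\infty=1$, and a Borel probability measure $\nu$, such that $\LR h=\lam h$ and $\LR^*\nu=\lam\nu$. The measure $\nu$ is carried by the survivor set $\bigcap_n\{\psi_n>0\}$.
\item If $A$ is irreducible and $X$ is not a single periodic orbit, then $\ker(\LR-z)$ has infinite dimension for every $z$ with $|z|<\theta\lam$.
\item If (H.3) holds and $M$ is irreducible with period $p$, then the spectrum on $|z|=\lam$ consists of the $p$ solutions of $z^p=\lam^p$. Each is an algebraically simple eigenvalue.
\end{enumerate}
\end{theorem}

In the setting of \cite{T}, these theorems remove both finite irreducibility and the countable set of exceptional radii allowed in \cite[Theorem 3.1(2)]{T}.

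\begin{corollary}\label{cor:summable}
Let $A$ be irreducible, with $X$ not a single periodic orbit. Let $M\leq A$ be such that $X_M$ has a periodic point. Let $\ph$ be summable with $[\ph]_{k+1}<\infty$ for some $k$, and let $\psi=e^\ph$ on $\Si$ and $\psi=0$ elsewhere. Then $\ress(\LR)=\theta\lam>0$, and every $z$ with $|z|<\theta\lam$ is an eigenvalue of infinite multiplicity.
\end{corollary}

The number $\rho$ is not invariant under cohomology, and a potential of finite pressure need not satisfy (H.2). The next theorem gives an intrinsic formula which covers these potentials as well.

\begin{theorem}\label{th:optimal}
Assume (H.1) and (H.3). An admissible $V$ exists if and only if $\ell(\emptyset)<\infty$; for irreducible $M$, this means $P_G<\infty$. Suppose that this holds.
\begin{enumerate}
\item Every admissible $V$ satisfies $\rho_V\geq e^{P_\infty}$ and
\[
r(\LR|F_V)=\max\{e^{P_G},\rho_V\},\qquad \ress(\LR|F_V)=\max\{\theta e^{P_G},\rho_V\}.
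\]
\item Some admissible $V$ satisfies $\rho_V=e^{P_\infty}$. Consequently
\[
\min_{V\ \mathrm{admissible}}\ress(\LR|F_V)=\max\{\theta e^{P_G},e^{P_\infty}\},
\]
and $\LR$ is quasi-compact on some $F_V$ if and only if $P_\infty<P_G$.
\end{enumerate}
\end{theorem}

Finally, the term $e^{P_\infty}$ cannot be lowered by a more ingenious choice of norm. Consider a Banach space $\BR$ of functions $X\to\C$ with the following properties.
\begin{enumerate}
\item[(B.1)] $\chi_a\in\BR$ for all $a\in S$, and point evaluations are continuous on $\BR$.
\item[(B.2)] There is $c_{\BR}$ such that multiplication by any finitely supported $u:S\to\C$ acts on $\BR$ with norm at most $c_{\BR}\|u\|_\infty$.
\item[(B.3)] The series \eqref{eq:L} converges everywhere for $f\in\BR$ and defines a bounded operator on $\BR$.
\end{enumerate}

\begin{theorem}\label{th:universal}
Assume (H.3) and (B.1)--(B.3). Then $\ress(\LR|\BR)\geq e^{P_\infty}$.
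\end{theorem}

\begin{remark}
The spaces $F_V$ with $V$ admissible satisfy (B.1)--(B.3), as does the space of Cyr and Sarig recalled in \cite[Section 3]{T}. Thus, if $e^{P_\infty}\geq\theta e^{P_G}$, the space given by Theorem \ref{th:optimal}(2) is optimal among all these spaces. If $\ph$ depends on only two coordinates, then $\theta$ can be taken arbitrarily small, and the infimum of $\ress$ over all these spaces is $e^{P_\infty}$. In the remaining cases we do not determine this infimum. Condition (B.2) cannot be dropped; see Section \ref{sec:ex2}.
\end{remark}

\section{Auxiliary propositions}\label{sec:aux}
We begin with a Lasota--Yorke inequality that needs no distortion estimate.

\begin{proposition}\label{prop:LY}
The series \eqref{eq:L} defines a bounded operator on $F_b$ if and only if (H.2) holds. In that case $r(\LR)\leq\lam$, and for $n\geq1$
\begin{equation}\label{eq:LY}
[\LR^nf]_1\leq\theta^n\Lam_n[f]_1+c_1\sum_{i=0}^{n-1}\theta^i\Lam_i\|\LR^{n-1-i}f\|_\infty .
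\end{equation}
If $\psi$ is as in (H.3), with $[\ph]_{k+1}<\infty$ for some $k\geq1$, then (H.2) is equivalent to $\|\LR1\|_\infty<\infty$.
\end{proposition}
\begin{proof}
A function $u:S\to\C$ with $|u|\leq1$ has $\|u\|\leq1$. Suitable choices of its phases make $\LR u(\om)$ equal to $\sum_a|\psi(a\om)|$, or make $\LR u(\om)-\LR u(\up)$ equal to $\sum_a|\psi(a\om)-\psi(a\up)|$. So boundedness implies (H.2).

Conversely, if (H.2) holds and $\om_0=\up_0$, then
\[
|\LR u(\om)-\LR u(\up)|\leq\sum_a|\psi(a\om)|\,|u(a\om)-u(a\up)|+c_1\|u\|_\infty d(\om,\up).
\]
Apply this with $u=\LR^{n-1}f$, then to the pairs $(a\om,a\up)$ with $u=\LR^{n-2}f$, and so on. Since $d(w\om,w\up)=\theta^{|w|}d(\om,\up)$, we obtain \eqref{eq:LY}. Together with $\|\LR^jf\|_\infty\leq\Lam_j\|f\|_\infty$, this gives boundedness and $r(\LR)\leq\lam$.

For the last assertion, $|\psi(a\om)-\psi(a\up)|\leq C\psi(a\om)d(\om,\up)$ if $d(\om,\up)\leq\theta^k$. For the other pairs, bound the sum in (H.2) by $2\|\LR1\|_\infty$.
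\end{proof}

Under (H.3), the number $\rho$ is the growth rate that remains after a large finite set of states is added to the hole. Put $r_Q=\lim_n\|\LR_Q^n1\|_\infty^{1/n}$.

\begin{proposition}\label{prop:rho}
Assume (H.2) and (H.3). Then
\[
\rho=\inf_Qr_Q\geq e^{P_\infty},\qquad \lam=\max\{e^{P_G},\rho\}.
\]
\end{proposition}
\begin{proof}
We have $\|\LR_Q^{nq+1}1\|_\infty\leq\Lam_1\beta_n(Q)^q$ for all $n,q\geq1$. Hence $r_Q^n\leq\beta_n(Q)$, and $\inf_Qr_Q\leq\rho$. For the converse, write
\[
\LR^n=\LR_Q^n+\sum_{j=1}^n\LR_Q^{n-j}\chi_Q\LR^j .
\]
As finite sets $E$ increase to $S$, the regular functions $\LR^j\chi_{E^c}$ tend to zero pointwise, hence uniformly on $\bigcup_{a\in Q}[a]$. Therefore $\beta_n\leq\|\LR_Q^n1\|_\infty$, and $\rho\leq r_Q$. Also $Z_n(a,b;Q)\leq\Lam_1\|\LR_Q^{n-1}1\|_\infty$, so that
\begin{equation}\label{eq:ellr}
\ell(Q)\leq r_Q .
\end{equation}
This proves the first assertion.

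Clearly $\lam\geq\max\{e^{P_G},\rho\}$. Take $s>\max\{e^{P_G},\rho\}$ and put $\GR_Q=\sum_{n\geq0}s^{-n}\LR_Q^n$. By the first assertion, $\GR_Q1$ is bounded for some $Q$. If $a\in Q$ and $Q'=Q\setminus\{a\}$, then $\LR_{Q'}=\LR_Q+\chi_a\LR$. Expand the powers of $\LR_{Q'}$ and split each product at its first and last factor $\chi_a\LR$. This gives
\[
\GR_{Q'}=\GR_Q+s^{-1}\GR_Q(\chi_a\GR_{Q'}\chi_a)\LR\GR_Q
\]
on nonnegative functions. The operator in parentheses has supremum norm at most $1+\sum_ns^{-n}Z_n(a)<\infty$. So $\GR_{Q'}1$ is bounded. After removing the states of $Q$ one by one, we find that $\GR_\emptyset1$ is bounded. Hence $\lam\leq s$.
\end{proof}

The next proposition produces one weight which serves for all rates above $e^{P_\infty}$ at once.

\begin{proposition}\label{prop:weight}
Assume (H.3) and $\ell(\emptyset)<\infty$. There is an admissible $V$ with the following property. For each $s>e^{P_\infty}$ there are a finite set $Q$, a constant $C$ and a function $W$ on $X$ such that
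\[
C^{-1}V\leq W\leq V,\qquad \LR_QW\leq sW .
\]
\end{proposition}
\begin{proof}
We use an elementary fact twice. Given numbers $t_{i,m}\in[0,\infty)$, $i,m\geq1$, we have $\sum_i\alpha_it_{i,m}<\infty$ for all $m$ as soon as $0<\alpha_i\leq2^{-i}/(1+\max_{m\leq i}t_{i,m})$.

Choose finite sets $\emptyset=Q_1\subset Q_2\subset\cdots$ with union $S$. The numbers $s_j=\ell(Q_j)+1/j$ decrease to $e^{P_\infty}$. By the fact above there is a single function $\gamma:S\to(0,\infty)$ such that
\[
\sum_{a}\gamma(a)\sum_{n\geq1}s_j^{-n}Z_n(a,b;Q_j)<\infty\qquad\text{for all }j\geq1,\ b\in S .
\]
Put $V_j=\sum_{n\geq0}s_j^{-n}\LR_{Q_j}^n\gamma$. By the choice of $\gamma$, the function $\LR V_j$ is bounded on each $[b]$. Moreover $V_j$ is regular and
\begin{equation}\label{eq:Vj}
V_j=\gamma+s_j^{-1}\chi_{Q_j^c}\LR V_j .
\end{equation}
Since $Q_j$ is finite, there is $C_j$ with
\begin{equation}\label{eq:drift}
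\LR V_j\leq s_jV_j+C_j\gamma\chi_{Q_j}.
\end{equation}

We claim that for $i<j$ there is $C$ with $V_i\leq CV_j$. Choose $C\geq1$ such that $\chi_{Q_j}V_i\leq C\gamma$. We check by induction that every partial sum $V_i^{(N)}$ of the series for $V_i$ is at most $CV_j$. This is clear for $V_i^{(0)}=\gamma$, and it holds for all $N$ at points with $\om_0\in Q_j$. At the other points, $s_i\geq s_j$ and \eqref{eq:Vj} give
\[
V_i^{(N+1)}=\gamma+s_i^{-1}\LR V_i^{(N)}\leq\gamma+Cs_j^{-1}\LR V_j\leq CV_j .
\]

Now choose $\e_i>0$ so that $\e_iC_i\leq2^{-i}$ and $\sum_i\e_i\sup_{[b]}V_i<\infty$ for all $b$. Put $W_j=\sum_{i\geq j}\e_iV_i$. By the claim, $W_j\leq W_1\leq C_j'W_j$ for some $C_j'$. Also $W_j\geq\e_j\gamma$. For $J\geq j$, the error terms in \eqref{eq:drift} with index at most $J$ vanish outside $Q_J$. Summing \eqref{eq:drift} therefore gives
\begin{equation}\label{eq:Wj}
\LR_{Q_J}W_j\leq s_jW_j+\sum_{i>J}2^{-i}\gamma\leq\big(s_j+2^{-J}\e_j^{-1}\big)W_j .
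\end{equation}
Let $V(a)=\sup_{[a]}W_1$. Regularity gives $W_1\leq V\leq KW_1$, and \eqref{eq:Wj} with $j=J=1$ shows that $V$ is admissible. Given $s>e^{P_\infty}$, choose first $j$ and then $J$ so that $s_j+2^{-J}\e_j^{-1}\leq s$. Take $W=W_j$ and $Q=Q_J$.
\end{proof}

We can now compare $P_\infty$ with the definition in \cite{V}. Let $Y_n(a;Q,m)$ be the sum of $\psi_n(x)$ over all $x=\si^nx\in[a]$ such that $x_i\in Q$ for at most $n/m$ indices $0\leq i<n$.

\begin{proposition}\label{prop:Velozo}
Assume (H.3), with $M$ irreducible on $S_0$ and $P_G<\infty$. For $a\in S_0$,
\[
P_\infty=\inf_Q\inf_{m\geq1}\limsup_{n\to\infty}\frac1n\log Y_n(a;Q,m).
\]
\end{proposition}
\begin{proof}
Fix $Q$, $m$ and $b,b'\in S_0$. Close up the paths counted by $Z_n(b,b';Q)$ with fixed paths from $a$ to $b$ and from $b'$ to $a$, of total length $l$. The resulting loops visit $Q$ a bounded number of times. Hence $Z_n(b,b';Q)\leq CY_{n+l}(a;Q,m)$ for large $n$. This proves the inequality $\leq$.

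Let $s>e^{P_\infty}$ and take $Q$ and $W$ from Proposition \ref{prop:weight}. Since $V$ is admissible, $\LR W\leq CW$ for some $C\geq s$. With $\tau=s^{-1}\chi_{Q^c}+C^{-1}\chi_Q$ we get $(\tau\LR)^nW\leq W$. Evaluate this at a point of $[a]$, and keep only the words that give loops counted by $Y_n(a;Q,m)$. We obtain $Y_n(a;Q,m)\leq C's^n(C/s)^{n/m}$. Let $m\to\infty$ and then $s\downarrow e^{P_\infty}$.
\end{proof}

The last proposition is a case of the theorem of Bogdanowicz and Pe\l czy\'nski on polynomials on $c_0$ \cite{Pel}. We include a short averaging proof, in the spirit of \cite{AG}.

\begin{proposition}\label{prop:multi}
Let $B$ be a $q$-linear form on the finitely supported functions $S\to\C$, with $|B(u_1,\dots,u_q)|\leq C\prod_l\|u_l\|_\infty$. For every $\e>0$ there is $Q$ such that $|B(\chi_E,\dots,\chi_E)|<\e$ for all finite $E\subset Q^c$.
\end{proposition}
\begin{proof}
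Otherwise there are disjoint finite sets $E_1,E_2,\dots$ such that the numbers $b_i=B(\chi_{E_i},\dots,\chi_{E_i})$ satisfy $|b_i|\geq\e$. Take independent uniform random signs $\eta_{i,l}$, and put
\[
u_l=\sum_{i\leq N}\eta_{i,l}\chi_{E_i}\quad(2\leq l\leq q),\qquad
u_1=\sum_{i\leq N}\frac{\overline{b_i}}{|b_i|}\,\eta_{i,2}\cdots\eta_{i,q}\,\chi_{E_i}.
\]
The expectation of $B(u_1,\dots,u_q)$ is $\sum_{i\leq N}|b_i|$. So $N\e\leq C$ for all $N$, which is impossible.
\end{proof}

\section{Proofs of main results}\label{sec:proof}
\subsection{Proof of Theorem \ref{th:formula}}
By \eqref{eq:Nussbaum}, the theorem follows from the next two lemmas.

\begin{lemma}\label{lem:upper}
Assume (H.2) and let $s>\max\{\theta\lam,\rho\}$. There is $C$ such that $\|\LR^n\|_{\ess}\leq C(n+1)^2s^n$ for all $n\geq1$.
\end{lemma}
\begin{proof}
Choose $c_2\geq1$ such that $\theta^j\Lam_j\leq c_2s^j$ and $\beta_j<c_2s^j$ for all $j\geq1$. The constants $c_3,c_4,c_5$ below depend only on $c_1,c_2,\theta$ and $s$. Fix $n$, and choose $Q$ with $\beta_j(Q)\leq c_2s^j$ for $1\leq j\leq n$.

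Fix a point $x^w$ in each nonempty cylinder $[w]$. If $x_0\in Q$, let $w(x)$ be the longest prefix of $x$ of length at most $n$ whose letters all lie in $Q$, and put $\Pi f(x)=f(x^{w(x)})$. If $x_0\notin Q$, put $\Pi f(x)=0$. Then $\Pi$ is a bounded operator of finite rank. Suppose that $d(x,y)=\theta^t$ with $t\geq1$, and that $w(x)\neq w(y)$. Then both words have length at least $t$, so $d(x^{w(x)},x^{w(y)})\leq\theta^t$. Thus $[\Pi f]_1\leq[f]_1$.

Let $\|f\|\leq1$ and $u=f-\Pi f$. For $0\leq j\leq n$, put
\[
u_j=u\prod_{i<j}\chi_Q\circ\si^i ,
\]
so that $u_0=u$. By construction $\|u_j\|_\infty\leq\theta^j$. We also have $[u_j]_1\leq2$. Indeed, use $[u]_1\leq2$ for pairs at distance at most $\theta^j$, and use the supremum bound for the other pairs. Now \eqref{eq:LY} gives
\begin{equation}\label{eq:uj}
\|\LR^ju_j\|\leq3\theta^j\Lam_j+c_1\sum_{i=0}^{j-1}\theta^i\cdot\theta^j\Lam_i\Lam_{j-1-i}\leq c_3s^j,
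\end{equation}
because $\theta^j\Lam_i\Lam_{j-1-i}\leq c_2^2s^{j-1}$.

Since $u_j-u_{j+1}=u_j\cdot\chi_{Q^c}\circ\si^j$, we have for $0\leq m\leq n$
\[
\LR^mu=\LR^mu_m+\sum_{j=0}^{m-1}\LR^{m-j}\big(\chi_{Q^c}\LR^ju_j\big).
\]
By \eqref{eq:uj} and the choice of $Q$,
\[
\|\LR^mu\|_\infty\leq c_3s^m+\sum_{j=0}^{m-1}\beta_{m-j}(Q)\,c_3s^j\leq c_4(m+1)s^m .
\]
Inserting these bounds in \eqref{eq:LY} gives $\|\LR^nu\|\leq c_5(n+1)^2s^n$. This bounds the norm of $\LR^n-\LR^n\Pi$, and $\LR^n\Pi$ has finite rank.
\end{proof}

\begin{lemma}\label{lem:lower}
Assume (H.2). Then $\|\LR^n\|_{\ess}\geq\beta_n$. If (H.1) holds, then also $\|\LR^n\|_{\ess}\geq\theta^n\Lam_n/3$.
\end{lemma}
\begin{proof}
Suppose that $f_i\in F_b$ and that the finite sums $\sum_i\alpha_if_i$ with $|\alpha_i|\leq1$ are uniformly bounded. Then $\sum_i|\xi(f_i)|<\infty$ for every $\xi\in F_b^*$. So $f_i\to0$ weakly, and $\|Df_i\|\to0$ for every compact $D$. Hence
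\begin{equation}\label{eq:weak}
\|\LR^n\|_{\ess}\,\sup_i\|f_i\|\geq\limsup_{i\to\infty}\|\LR^nf_i\|.
\end{equation}

Let $0<\e<\beta_n$. For any $Q$ there are $f$ and $\om$ with $\|f\|\leq1$ and $|\LR^n(\chi_{Q^c}f)(\om)|>\beta_n-\e$. By absolute convergence, $Q^c$ may be replaced here by a finite subset. Inductively we obtain disjoint finite sets $E_i$ and functions $f_i=\chi_{E_i}f_i$ with $\|f_i\|\leq1$ and $\|\LR^nf_i\|>\beta_n-\e$. The sums $\sum_i\alpha_if_i$ have norm at most $2$, so \eqref{eq:weak} gives the first bound.

Now assume (H.1) and fix $\om\in X$. There are points $\up^i$ with $d(\om,\up^i)=\theta^{m_i}$ and $1\leq m_1<m_2<\cdots$. For $w\in S^n$, choose $\zeta(w)$ of modulus one such that $\zeta(w)\psi_n(w\om)=|\psi_n(w\om)|$ whenever $w\om\in X$. Put
\[
f_i(x)=\theta^{n+m_i}\,\zeta(x_0\cdots x_{n-1})\,\chi_{[\om_0\cdots\om_{m_i}]}(\si^nx).
\]
If $d(x,y)=\theta^t$, then $f_i(x)=f_i(y)$ unless $n+m_i\geq t$. Hence $\|f_i\|\leq3$ and $\|\sum_i\alpha_if_i\|\leq3/(1-\theta)$. On the other hand,
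\[
\LR^nf_i(\om)=\theta^{n+m_i}\LR_{|\psi|}^n1(\om),\qquad\LR^nf_i(\up^i)=0 .
\]
So $[\LR^nf_i]_1\geq\theta^n\LR_{|\psi|}^n1(\om)$. Apply \eqref{eq:weak} and take the supremum over $\om$.
\end{proof}

\subsection{Proof of Theorem \ref{th:RPF}}
Since $\|\LR^n1\|\geq\Lam_n$, Proposition \ref{prop:LY} gives $r(\LR)=\lam$. The criterion for quasi-compactness then follows from Theorem \ref{th:formula}. Assume from now on that $\rho<\lam$.

\begin{proof}[Proof of (1)]
By quasi-compactness there is an eigenfunction $f$, with $\|f\|_\infty=1$, whose eigenvalue has modulus $\lam$. Then $\LR^n1\geq\lam^n|f|$. For $t>\lam$, the resolvent $R(t)=\sum_{n\geq0}t^{-n-1}\LR^n$ therefore satisfies $R(t)1\geq|f|/(t-\lam)$. So $\lam$ lies in the spectrum and is a pole of $R$, of order $q$, say. The operator
\[
D=\lim_{t\downarrow\lam}(t-\lam)^qR(t)
\]
is nonzero and positive. It satisfies $\LR D=D\LR=\lam D$ and $|Du|\leq\|u\|_\infty D1$ for $u\in F_b$. Thus $D1\neq0$, and we put $h=D1/\|D1\|_\infty$. Under (H.3), $h$ is regular, being a limit of regular functions.

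Choose $\om$ with $h(\om)>0$, and put $\nu_0(u)=Du(\om)/D1(\om)$. This is a positive functional with $\nu_0(1)=1$ and $\nu_0\circ\LR=\lam\nu_0$. For all $n$ we have $\inf_Q\nu_0(\chi_{Q^c})\leq\lam^{-n}\beta_n$. Since $\rho<\lam$, this infimum is zero. Moreover
\[
\nu_0(\chi_{Q^c}\circ\si^j)=\lam^{-j}\nu_0(\chi_{Q^c}\LR^j1)\leq\lam^{-j}\Lam_j\nu_0(\chi_{Q^c}).
\]
It follows that $\sum_a\nu_0(\chi_{[wa]})=\nu_0(\chi_{[w]})$ for every word $w$, including the empty word. Kolmogorov's extension theorem yields a Borel probability measure $\nu$ on $X$ with $\nu([w])=\nu_0(\chi_{[w]})$. By the same tail estimate, $\nu$ and $\nu_0$ agree on bounded functions of finitely many coordinates. By uniform approximation they agree on $F_b$.

The finite measures $\LR^*\nu$ and $\lam\nu$ thus agree on cylinders, and so they are equal. Finally, $\nu(\psi_n=0)=\lam^{-n}\nu(\LR^n\chi_{\{\psi_n=0\}})=0$.
\end{proof}

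\begin{proof}[Proof of (2)]
By (H.2), $\psi\in F_b$. The sets $H=\{h>0\}$ and $U=\{\psi h>0\}$ are open, $U\subset H$, and $\si U=H$. We first construct a subspace $\mathcal N\subset F_b$ of infinite dimension such that
\begin{equation}\label{eq:N}
\LR(hu)=0\quad\text{and}\quad\{u\neq0\}\subset H\qquad(u\in\mathcal N).
\end{equation}
Since (H.1) holds, the functions in $F_b$ that vanish outside a given nonempty cylinder form a space of infinite dimension.

\emph{Case I: $U$ is not dense in $H$.} Then $H\setminus U$ contains a nonempty cylinder. Let $\mathcal N$ consist of the functions vanishing outside it.

\emph{Case II: $U$ is dense in $H$.} Then $\si\overline H=\si\overline U\subset\overline H$. By irreducibility, the forward images of any nonempty cylinder cover $X$. Hence $\overline U=\overline H=X$. As $A$ is irreducible and is not a cycle, some state $b$ has two distinct predecessors $a$ and $a'$. The set of $\om\in[b]$ with $a\om\in U$ and $a'\om\in U$ is open and dense in $[b]$, so it contains a nonempty cylinder. For $v\in F_b$ vanishing outside this cylinder, put
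\[
u(a\om)=v(\om)(\psi h)(a'\om),\qquad u(a'\om)=-v(\om)(\psi h)(a\om)\qquad(\om\in[b]),
\]
and $u=0$ elsewhere. Then $u\in F_b$ satisfies \eqref{eq:N}, and $v\mapsto u$ is injective. Let $\mathcal N$ be the range of this map.

We now use the classical series for eigenfunctions, as in \cite{Baladi,T}. For $|z|<\theta\lam$ and $u\in\mathcal N$, put
\[
\Psi_u=\sum_{n\geq0}(z/\lam)^n\,u\circ\si^n .
\]
The series converges in $F_b$, since $\|u\circ\si^n\|\leq3\theta^{-n}\|u\|$. From $\Psi_u=u+(z/\lam)\Psi_u\circ\si$ and \eqref{eq:N} we get $\LR(h\Psi_u)=zh\Psi_u$.

It remains to see that $u\mapsto h\Psi_u$ is injective. Suppose that $h\Psi_u=0$. Then $\Psi_u$ vanishes on $Y=\{u\neq0\}$. Let $x\in Y$. If $x$ never returns to $Y$, then $u(x)=\Psi_u(x)=0$. If it first returns at time $m$, then $u(x)=\Psi_u(x)-(z/\lam)^m\Psi_u(\si^mx)=0$. Both cases are contradictory, so $u=0$.
\end{proof}

\begin{proof}[Proof of (3)]
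We begin with three observations.

(a) If $f\in F_b$ vanishes on $X_M$, then $\|\LR^nf\|_\infty\leq\theta^n\Lam_n[f]_1$. Indeed, the cylinder of each $M$-admissible word meets $X_M$. So an eigenfunction whose eigenvalue has modulus $\lam$ cannot vanish identically on $X_M$.

(b) The support of $\nu$ is $X_M$. Choose $b\in S_0$ with $\nu([b])>0$. For an $M$-admissible word $w$ over $S_0$, irreducibility gives $n$ with $\LR^n\chi_{[w]}>0$ on $[b]$. Hence $\nu([w])=\lam^{-n}\nu(\LR^n\chi_{[w]})>0$.

(c) Let $f\in F_b$ satisfy $\LR f=zf$ with $|z|=\lam$. Then $\LR|f|\geq\lam|f|$, and both sides have the same $\nu$-integral. By (b), $\LR|f|=\lam|f|$ on $X_M$. If $f$ vanishes at one point of $X_M$, it thus vanishes at all iterated preimages of that point in $X_M$. These are dense in $X_M$, so $f=0$ by (a).

By (c), $h>0$ on $X_M$. If $\LR f=\lam f$, applying (c) to a suitable $f-\alpha h$ gives $f\in\C h$. If $\LR f=\lam f+h$, integration gives $\nu(h)=0$, which is false. So $\lam$ is algebraically simple.

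Let $f\neq0$ be as in (c). Equality in the triangle inequality shows that $\zeta=f/|f|$ satisfies $\zeta=(z/\lam)\,\zeta\circ\si$ on $X_M$. Evaluation along periodic orbits gives $z^p=\lam^p$. Conversely, put $\kappa=e^{2\pi\sqrt{-1}/p}$. Let $v:S\to\C$ equal $\kappa^j$ on the $j$th cyclic class of $M$, and $1$ outside $S_0$. Then $v^{-1}\LR v=\kappa^{-1}\LR$. So each $\lam\kappa^j$ is an algebraically simple eigenvalue.
\end{proof}

\subsection{Proof of Corollary \ref{cor:summable}}
Condition (H.2) holds by Proposition \ref{prop:LY}, and the periodic point gives $\lam>0$. Moreover
\[
\|\LR^n\chi_{Q^c}\|_\infty\leq\Lam_{n-1}\sum_{a\notin Q}\exp(\sup_{[a]}\ph),
\]
so $\beta_n=0$ for all $n\geq1$. Thus $\rho=0$, and Theorems \ref{th:formula} and \ref{th:RPF}(2) apply.\qed

\subsection{Proof of Theorem \ref{th:optimal}}
If $V$ is admissible, then \eqref{eq:ellr} for $V^{-1}\LR V$ gives $\ell(\emptyset)\leq\lam_V<\infty$. The converse is contained in Proposition \ref{prop:weight}. Proposition \ref{prop:rho} gives $\rho_V\geq e^{P_\infty}$ and $\lam_V=\max\{e^{P_G},\rho_V\}$. Together with Theorems \ref{th:formula} and \ref{th:RPF}, this proves (1).

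Let $V$ be as in Proposition \ref{prop:weight}, and let $s>e^{P_\infty}$. With the corresponding $Q$, $C$ and $W$, we have
\[
\LR_Q^nV\leq C\LR_Q^nW\leq Cs^nV .
\]
Proposition \ref{prop:rho} now gives $\rho_V\leq s$. Hence $\rho_V=e^{P_\infty}$; this step does not use (H.1). The remaining assertions of (2) follow from (1).\qed

\subsection{Proof of Theorem \ref{th:universal}}
All norms in this proof refer to $\BR$. Let $s>\ress(\LR|\BR)$. The spectral projection for the region $|z|\geq s$ has finite rank, and on its kernel $\LR$ has spectral radius less than $s$. So for some $n$ we can write
\[
s^{-n}\LR^n=R+D,\qquad c_{\BR}\|R\|\leq\tfrac12,\qquad D=\sum_{\alpha=1}^Nv_\alpha\otimes\xi_\alpha ,
\]
with $v_\alpha\in\BR$ and $\xi_\alpha\in\BR^*$.

For a finite set $E\subset S$, expand $(s^{-n}\LR^n\chi_E)^j$ into $2^j$ products of the factors $R\chi_E$ and $D\chi_E$. The products with at most one factor $D\chi_E$ have total norm at most $2^{-j}(1+2jc_{\BR}\|D\|)$. Fix $j$ for which this is at most $1/2$.

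Each remaining product contains $D\chi_E(R\chi_E)^iD$ for some $0\leq i\leq j-2$. Its norm is therefore at most a constant, independent of $E$, times
\[
\max_{\alpha,\alpha'}\big|\xi_\alpha\big(\chi_E(R\chi_E)^iv_{\alpha'}\big)\big| .
\]
By (B.2), each form $(u_0,\dots,u_i)\mapsto\xi_\alpha(u_0Ru_1\cdots Ru_iv_{\alpha'})$ satisfies the hypothesis of Proposition \ref{prop:multi}. Only finitely many forms occur. Hence there is $Q$ such that the remaining products have total norm at most $1/2$ for every finite $E\subset Q^c$. For these $E$ we get $\|(\LR^n\chi_E)^j\|\leq s^{nj}$. Consequently
\begin{equation}\label{eq:killed}
\|(\LR^n\chi_E)^q\|\leq Cs^{nq}\qquad(q\geq0),
\end{equation}
with $C$ independent of $E$ and $q$.

Let $m\geq1$ and write $m-1=l+nq$ with $0\leq l<n$. Positivity and monotone convergence give, pointwise,
\[
\LR\LR_Q^{m-1}\chi_a=(\LR\chi_{Q^c})^{m-1}\LR\chi_a\leq\sup_E\LR^l(\LR^n\chi_E)^q\LR\chi_a ,
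\]
where $E$ runs over the finite subsets of $Q^c$. Evaluate at a point of $[b]$. By (B.1), \eqref{eq:killed} and the regularity of the left-hand side, $Z_m(a,b;Q)\leq C_{ab}s^m$ for all $m$. Thus $e^{P_\infty}\leq\ell(Q)\leq s$.\qed

\section{Applications and examples}\label{sec:app}
\subsection{Escape rates}
Let $A$ be irreducible and $[\ph]_2<\infty$. For $M\leq A$, write $\LR_M$, $P_G(M)$ and $P_\infty(M)$ for the objects attached to $M$ and $\ph$. Assume that $P_\infty(A)<P_G(A)<\infty$, and choose $V$ with $\rho_V=e^{P_\infty(A)}$ for $\LR_A$. Theorem \ref{th:RPF} gives a pair $(h,\nu)$ for $V^{-1}\LR_AV$, and hence the $\si$-invariant Ruelle--Perron--Frobenius measure $\mu=h\nu/\nu(h)$. Let $\Si_n=\bigcap_{i<n}\si^{-i}\Si$ be the set of points that survive $n$ steps.

\begin{proposition}\label{prop:escape}
For every $M\leq A$, all limit points of $n^{-1}\log\mu(\Si_n)$ lie between
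\[
P_G(M)-P_G(A)\qquad\text{and}\qquad\max\{P_G(M),P_\infty(A)\}-P_G(A).
\]
In particular the limit exists and equals $P_G(M)-P_G(A)$ if $P_G(M)\geq P_\infty(A)$.
\end{proposition}
\begin{proof}
After changing $\ph$ by a coboundary, we may assume that $V=1$. Then
\[
\mu(\Si_n)=e^{-nP_G(A)}\,\nu(\LR_M^nh)/\nu(h).
\]
The number $\rho$ of $\LR_M$ is at most that of $\LR_A$, which is $e^{P_\infty(A)}$. So the upper bound follows from Proposition \ref{prop:rho} applied to $\LR_M$.

We saw that $h$ is regular and positive, and that $\nu([a])>0$ for all $a$. Thus \eqref{eq:super} gives $\nu(\LR_M^{nq}h)\geq C_a(Z_n(a)/K)^q$, where $C_a>0$ and $Z_n(a)$ refers to $M$. Since $\mu(\Si_m)$ decreases in $m$, every limit point is at least $n^{-1}\log(Z_n(a)/K)-P_G(A)$, for all $n$ and $a$. This proves the lower bound.
\end{proof}

For summable $\ph$ we have $P_\infty(A)=-\infty$, and we recover the escape rate formula of \cite{T}. The next example shows that this formula can fail when $P_G(M)<P_\infty(A)$.

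\subsection{Example (a renewal shift without summability)}\label{sec:ex1}
We take the graph of \cite[Section 6.2]{T}, with $S=\{1,2,\dots\}$ and edges $i\to1$ and $i\to i+1$, and we let $M=A$. Fix $b,c>0$ and $0<q<1$. Let $e^\ph=b$ on $[i,i+1]$ and $e^\ph=cq^i$ on $[i,1]$. This potential is never summable, but $\LR1$ is bounded.

For $Q=\{1,\dots,N\}$ we have $\|\LR_Q^n1\|_\infty=b^n$, so $\rho=b$. Arbitrarily long paths between two fixed states, with interior outside $Q$, exist only from $a\geq N$ to $1$. Their weight is $Z_n(a,1;Q)=b^{n-1}cq^{a+n-1}$, so $e^{P_\infty}=bq$. The renewal equation $\sum_{n\geq1}b^{n-1}cq^ns^{-n}=1$ gives $e^{P_G}=q(b+c)$. Therefore
\[
\ress(\LR|F_b)=\max\{\theta q(b+c),\,b\},\qquad
\min_V\ress(\LR|F_V)=\max\{\theta q(b+c),\,bq\}.
\]
The minimum is attained at $V(i)=i^{-2}q^{-i}$. The operator is quasi-compact on $F_b$ exactly when $b<q(b+c)$, whereas it is always quasi-compact on this $F_V$.

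Now let the hole consist of all edges $i\to1$. Then $P_G(M)=-\infty$. Under $\mu$, the gaps between visits to $1$ are independent and geometric with ratio $b/(b+c)$. So $\mu(\Si_n)=(b/(b+c))^n$, and the upper bound in Proposition \ref{prop:escape} is attained.

\subsection{Example (the need for condition (B.2))}\label{sec:ex2}
Reverse the edges of the previous closed system. Thus $e^\ph=cq^j$ on $[1,j]$ and $e^\ph=b$ on $[j+1,j]$. The same computation gives $e^{P_\infty}=bq$. On functions of the first coordinate,
\[
\LR u(j)=cq^ju(1)+bu(j+1).
\]
Put $v(j)=q^j$, and consider the direct sum
\[
\BR=\C v\oplus\Big\{u:S\to\C\ :\ \sum_jj!\,|u(j)|<\infty\Big\}.
\]
It satisfies (B.1) and (B.3). We have $\LR v=q(b+c)v$. On the second summand, $\LR$ is the sum of a rank one map and a weighted shift whose weights tend to zero. Hence $\LR$ is compact on $\BR$, and $\ress(\LR|\BR)=0<e^{P_\infty}$.

\end{document}
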